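\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\title{\large {\bf Injective dimension over function fields of GL-varieties.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tR}{\widetilde{R}}

\begin{document}
\maketitle

\begin{abstract}
We study semilinear polynomial representations of the infinite general linear
group over the function field $K$ of a $\GL$-variety in characteristic zero.
If the variety is an affine space, then every finitely generated representation
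has finite injective dimension by a theorem of A.~Snowden. We prove that this
theorem does not extend to arbitrary $\GL$-varieties. For the variety of tensors
of symmetry type $\lambda$ that vanish on a subspace of codimension $r$, we find
the injective dimension of $K$ for all $r$ and all $|\lambda|\ge 2$. It is either
zero or infinite. In particular, it is infinite for cubic forms of slice rank
two. For alternating cubic forms with a linear factor, no nonzero finitely
generated representation has finite injective dimension.
\end{abstract}

\section*{Introduction}

The structure theory of modules over twisted commutative algebras is based on
the generic category, that is, the category of modules modulo torsion. In the
classical examples its finitely generated objects have two properties: finite
length and finite injective dimension. The second property allows one to compare
a module with a finite complex of free modules. S.~Sam and A.~Snowden established
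both properties for the symmetric algebra of the standard representation
\cite{SS}. R.~Nagpal, S.~Sam and A.~Snowden used the corresponding facts in their
proof of noetherianity for some algebras generated in degree two \cite{NSS}.

A.~Snowden proved both properties for the symmetric algebra of any polynomial
representation of finite length without trivial summands \cite{Sn}. He also
proved the finite length property for every finitely generated $\GL$-domain.
Every irreducible $\GL$-variety is dominated by the product of an affine space
and a finite dimensional variety \cite{BDES}. It is therefore natural to ask
whether finite injective dimension also passes to all $\GL$-domains.

In positive characteristic, generic categories with objects of infinite
injective dimension were found by K.~Ganapathy \cite{Ga}. His argument uses the
failure of semisimplicity for polynomial representations. We know of no earlier
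example for an integral domain in characteristic zero. Here we answer the
question in the negative.

Throughout, $F$ is an algebraically closed field of characteristic zero, $V$ is
the vector space over $F$ with basis $e_1,e_2,\dots,$ and
$\GL=\bigcup_n \mathrm{GL}_n(F)$. A representation of $\GL$ is {\it polynomial}
if it is a direct sum of Schur functors $S_\lambda(V)$. The summand
$S_\lambda(V)$ has {\it degree} $|\lambda|$. A {\it $\GL$-domain} is a commutative
integral domain $R$ on which $\GL$ acts by algebra automorphisms, and which is a
polynomial representation.

Let $K$ be the field of fractions of $R$. A {\it polynomial $K$-module} is a
vector space over $K$ with a semilinear action of $\GL$ which is a quotient of
$K\otimes E$ for some polynomial representation $E$. It is {\it finitely
generated} if $E$ can be chosen of finite length. Polynomial $K$-modules form a
category $\Mod_K$, which is equivalent to the generic category of $R$ \cite{Sn}.
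We write $\Hom_K$ and $\Ext_K$ for morphisms and extension groups in $\Mod_K$.
For a field $H\supseteq F$ we put $V_H=H\otimes V$.

Fix a partition $\lambda$ with $|\lambda|\ge2$ and an integer $r\ge1$. Consider
the variety of linear functionals on $S_\lambda(V)$ which vanish on
$S_\lambda(V')$ for some subspace $V'\subseteq V$ of codimension $r$. We denote
its function field by $K(\lambda,r)$; an algebraic definition is given in
Section 2. For $\lambda=(d)$ this is the variety of forms
$\ell_1q_1+\dots+\ell_rq_r$ of degree $d$, where the $\ell_i$ are linear, that
is, the forms of slice rank at most $r$. For $d=3$ these varieties underlie the
topological noetherianity theorem of \cite{DES}. Our main result is the
following.

\medskip\noindent
{\bf Theorem \ref{main}} \ {\it Let $K=K(\lambda,r)$. If $|\lambda|=2$, or if
$\lambda$ has one row and $r=1$, then $K$ is an injective object of $\Mod_K$.
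In all other cases $K$ has infinite injective dimension.}

\medskip
Thus a counterexample occurs among the quotients of $\Sym(S_\lambda(V))$ for
every partition with $|\lambda|\ge3$. For one of these fields we prove a stronger
statement.

\medskip\noindent
{\bf Theorem \ref{all}} \ {\it Let $K=K((1,1,1),1)$ be the function field of the
variety of alternating cubic forms with a linear factor. Then every nonzero
finitely generated polynomial $K$-module has infinite injective dimension.}

\medskip
The reason for these results is that a presentation $\sum\ell_iq_i$ of a form is
not unique: one can add Koszul syzygies to the $q_i$. This ambiguity defines an
extension of polynomial $K$-modules, and we show that no cup power of it
vanishes. We do not obtain a criterion for an arbitrary $\GL$-domain. A possible
one is stated as Conjecture \ref{conj}.

In Section 1 we construct injective polynomial $K$-modules from Snowden's
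theorem. Section 2 introduces the fields $K(\lambda,r)$ and the extension
mentioned above. It uses the Schur complexes of \cite{ABW} and the usual
presentation of our varieties as images of vector bundles (see \cite{Wey}). In
Section 3 we build an injective resolution which is a differential graded
algebra, and prove Theorem \ref{main}. Section 4 contains the proof of Theorem
\ref{all}. It does not depend on Snowden's theorem.

\section{Polynomial modules and injective objects.}

Let $R$ be a $\GL$-domain with field of fractions $K$. A $\GL$-stable subspace
$N\subseteq K\otimes E$ over $K$ is spanned by the polynomial representation
$N\cap(R\otimes E)$. Hence $\Mod_K$ is closed under submodules, quotients and
direct sums. It is an abelian category with the exact tensor product
$\otimes_K$. An inclusion of $\GL$-domains with fields of fractions $K\subseteq L$
gives an exact tensor functor $L\otimes_K-$ from $\Mod_K$ to $\Mod_L$.

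We use the following known result.

\begin{theorem}[Snowden, {\cite[Section 4]{Sn}}] \label{snowden}
Let $U$ be a polynomial representation of finite length without trivial
summands, and let $L$ be the field of fractions of $\Sym(U)$. Then $L\otimes E$
is injective in $\Mod_L$ for every polynomial representation $E$ of finite
length.
\end{theorem}

For the rest of this section, $U$ and $L$ are as in Theorem \ref{snowden},
$B=\Sym(U)$, and $R\subseteq B$ is a $\GL$-stable subalgebra with field of
fractions $K$. We put $B_K=K\otimes_RB\subseteq L$.

\begin{lemma} \label{inj}
Let $E$ be a polynomial representation of finite length.
\begin{enumerate}
\item Every polynomial subrepresentation of $L\otimes E$ lies in $B\otimes E$.
\item The module $B_K\otimes E$ is injective in $\Mod_K$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
Let $y$ belong to a polynomial subrepresentation of $L\otimes E$. The ring $B$ is
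a unique factorization domain. Suppose that a prime element $p$ divides the least
common denominator of the coordinates of $y$. For every $n$, the translates of
$y$ under $\mathrm{GL}_n(F)$ span a finite dimensional space over $F$. Hence $p$
has only finitely many translates up to scalars. Since $\mathrm{GL}_n(F)$ is
connected, $p$ is a semi-invariant.

Take $n$ larger than the degree of $p$, and so large that $p$ involves only
$e_1,\dots,e_n$. A nonconstant semi-invariant in $\Sym(U(F^n))$ has weight
$\det^a$ with $a\ge1$, so its degree is at least $n$. This contradiction proves
the first claim.

A polynomial $K$-module $M$ is spanned over $K$ by polynomial subrepresentations.
By the first claim, every equivariant $K$-linear map $M\to L\otimes E$ takes
values in $B_K\otimes E$. Therefore
\[
\Hom_K(M,B_K\otimes E)=\Hom_L(L\otimes_KM,\,L\otimes E).
\]
The right side is an exact functor of $M$ by Theorem \ref{snowden}.
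\hfill$\Box$

\begin{corollary} \label{retract}
Suppose that there is an equivariant $R$-linear projection $B\to R$. Then $K$ is
injective in $\Mod_K$. In particular, this holds if $R=B^G$ for a reductive group
$G$ acting on $U$ and commuting with $\GL$.
\end{corollary}
\noindent{\bf Proof.}
The projection makes $K$ a direct summand of $B_K$. For $R=B^G$ we take the
Reynolds operator.
\hfill$\Box$

\section{Tensors vanishing on a subspace.}

Put $T=S_\lambda$ and $d=|\lambda|\ge2$. Let $\Theta$ be a vector space with basis
$\theta_1,\dots,\theta_r$ and trivial action of $\GL$. The algebra
$P=\Sym(V\otimes\Theta^*)$ is generated by the coefficients
$\ell_i(v)=v\otimes\theta_i^*$ of $r$ generic linear forms. We denote its field of
fractions by $F(\ell)$ and its ideal of elements of positive degree by $P_+$.

Consider the complex
\[
\ell:\ P\otimes V\longrightarrow P\otimes\Theta,\qquad
\ell(v)=\sum_i\ell_i(v)\,\theta_i,
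\]
placed in degrees $0$ and $1$. Applying $T$ to it, we obtain the Schur complex
\cite{ABW}
\begin{equation} \label{schur}
P\otimes N_0\stackrel{\delta}{\longrightarrow}P\otimes N_1
\stackrel{\delta}{\longrightarrow}\cdots
\stackrel{\delta}{\longrightarrow}P\otimes N_d,\qquad
N_p=\bigoplus_{|\mu|=p}S_{\mu'}(\Theta)\otimes S_{\lambda/\mu}(V).
\end{equation}
Here $\mu'$ is the conjugate partition. Thus $N_0=T(V)$, the representation $N_p$
is homogeneous of degree $d-p$, and the coefficients of $\delta$ are linear in
the $\ell_i(v)$.

Over a field, a surjective map regarded as a two-term complex is the direct sum
of its kernel and a contractible complex. In characteristic zero, $T$ is a direct
summand of a tensor power. Hence the Schur complex of such a map is a resolution
of $T$ applied to the kernel. In particular, this applies to (\ref{schur}) over
$F(\ell)$.

Let $B=P\otimes\Sym(N_1)$, and let $L$ be its field of fractions. The first
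differential of (\ref{schur}) defines a linear map
\[
x:\ T(V)\longrightarrow P\otimes N_1\subseteq B.
\]
Denote by $R$ the subalgebra of $B$ generated by the image of $x$, and by $\tR$
the subalgebra generated by $R$ and $P$. Their fields of fractions are
\[
K=K(\lambda,r)\quad\mbox{and}\quad\tK,\qquad K\subseteq\tK\subseteq L.
\]
We extend $x$ to a linear functional on $T(V_H)$ for every field $H\supseteq K$.

Over $F(\ell)$ the map $\delta$ embeds $T(V_{F(\ell)})/T(\ker\ell)$ in
$F(\ell)\otimes N_1$. A basis of $N_1$ is algebraically independent over
$F(\ell)$. Hence $x$ is the generic functional over $F(\ell)$ which vanishes on
$T(\ker\ell)$. This agrees with the description of $K(\lambda,r)$ in the
Introduction.

\begin{lemma} \label{descent}
Let $d\ge3$. There is a polynomial submodule $V'\subseteq V_K$ of codimension $r$
such that $L\otimes_KV'$ is the kernel of $\ell:V_L\to L\otimes\Theta$.
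\end{lemma}
\noindent{\bf Proof.}
Let $\Omega$ be an algebraic closure of $L$, and let $W\subseteq V_\Omega$ be the
kernel of $\ell$. We claim that $W$ is the only subspace of codimension $r$ such
that $x$ vanishes on $T(W)$.

Suppose that $W'$ is another one. For large $n$, the intersections $W_n$ and
$W'_n$ of these subspaces with $\Omega^n$ are distinct and have codimension $r$.
Put $t(m)=\dim T(F^m)$. We have $T(W_n)\cap T(W'_n)=T(W_n\cap W'_n)$. Therefore
vanishing on $T(W'_n)$ imposes at least $t(n-r)-t(n-r-1)$ independent linear
conditions on a functional on $T(\Omega^n)/T(W_n)$.

The subspace $W'_n$ depends on $r(n-r)$ parameters. So the functionals for which
some $W'_n\ne W_n$ exists form a constructible set, defined over $F(\ell)$, of
codimension at least
\[
t(n-r)-t(n-r-1)-r(n-r).
\]
Since $t$ is a polynomial of degree $d\ge3$ with positive leading coefficient,
this number is positive for large $n$. But $x$ is generic over $F(\ell)$. This
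proves the claim.

Every automorphism of $\Omega$ over $K$ fixes $x$, and hence preserves $W$. The
space $W$ has a unique basis of the form
\[
e_j-\sum_{i\le r}a_{ji}e_i,\qquad j>r.
\]
Its coefficients are fixed by all these automorphisms, so they belong to $K$. Let
$V'$ be the span of this basis over $K$. It is $\GL$-stable because the kernel of
$\ell$ in $V_L$ is $\GL$-stable.
\hfill$\Box$

\medskip
Assume that $d\ge3$, and put $Q=V_K/V'$. The Schur complex of $V_K\to Q$ is an
exact sequence in $\Mod_K$,
\begin{equation} \label{schurK}
0\to T(V')\to C_0\to C_1\to C_2\to\cdots,\qquad
C_p=\bigoplus_{|\mu|=p}S_{\mu'}(Q)\otimes_K S_{\lambda/\mu}(V_K).
\end{equation}
Over $\tK$, the map $\ell$ identifies $Q$ with $\tK\otimes\Theta$. It also
identifies the complex $C_\bullet$ with the scalar extension of (\ref{schur}).

Let $Z$ be the image of $C_1$ in $C_2$. The functional $x$ gives a morphism
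$C_0/T(V')\to K$. We push forward along it the sequence
\[
0\to C_0/T(V')\to C_1\to Z\to0
\]
and obtain an element of $\Ext^1_K(Z,K)$. The submodule
\[
Y=\bigoplus_{|\mu|=2}S_{\mu'}(Q)\otimes_K S_{\lambda/\mu}(V')\subseteq C_2
\]
is annihilated by the differential, so it lies in $Z$. Restricting our extension
to $Y$, we obtain a class
\[
\eta\in\Ext^1_K(Y,K).
\]

\begin{lemma} \label{Y}
Let $d\ge3$. If $\lambda$ has at least two rows, or if $r\ge2$, then $Y$ has
infinite dimension over $K$.
\end{lemma}
\noindent{\bf Proof.}
In the first case $Y$ contains $\Sym^2Q\otimes_K S_{\lambda/(1,1)}(V')$. If
$\lambda=(d)$, then $Y=\Lambda^2Q\otimes_K\Sym^{d-2}V'$. In both cases the second
factor is a nonzero polynomial functor of positive degree, evaluated on an
infinite dimensional space.
\hfill$\Box$

\section{An injective resolution. The main theorem.}

Place $N_p$ in cohomological degree $p-1$ for $1\le p\le d$. Consider the free
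graded commutative $P$-algebra
\[
\mathcal{B}=P\otimes\Sym(N_1\oplus N_2\oplus\dots\oplus N_d).
\]
The differential of (\ref{schur}) extends to a $P$-linear derivation $\delta$ of
$\mathcal{B}$. It satisfies $\delta^2=0$ and
\begin{equation} \label{minimal}
\delta(\mathcal{B})\subseteq P_+\mathcal{B}.
\end{equation}
We have $\mathcal{B}^j=B\otimes E_j$, where $E_j$ is the part of cohomological
degree $j$ in $\Sym(N_2\oplus\dots\oplus N_d)$. Each $E_j$ is a polynomial
representation of finite length. It contains $\Lambda^jN_2$ as a direct summand.

The derivation $\delta$ annihilates $P$ and the image of $x$, so it is
$\tR$-linear. Hence $\mathcal{A}=\tK\otimes_{\tR}\mathcal{B}$ is a differential
graded algebra in $\Mod_{\tK}$.

\begin{lemma} \label{res}
The unit map $\iota:\tK\to\mathcal{A}$ is an injective resolution of $\tK$ in
$\Mod_{\tK}$.
\end{lemma}
\noindent{\bf Proof.}
The terms $\mathcal{A}^j=B_{\tK}\otimes E_j$ are injective by Lemma \ref{inj}.
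The complex
\[
F(\ell)\otimes N_1\to F(\ell)\otimes N_2\to\cdots
\]
is the direct sum of the space $D=\delta(F(\ell)\otimes N_0)$, in degree zero, and
a contractible complex. In characteristic zero its symmetric algebra therefore
has cohomology $\Sym_{F(\ell)}(D)$, concentrated in degree zero. This algebra is
$F(\ell)\otimes_P\tR$. It remains to invert the nonzero elements of $\tR$.
\hfill$\Box$

\begin{lemma} \label{powers}
Let $d\ge3$, and suppose that $Y$ has infinite dimension. Then the cup power
$\eta^j\in\Ext^j_K(Y^{\otimes j},K)$ is nonzero for every $j\ge1$.
\end{lemma}
\noindent{\bf Proof.}
It is enough to prove this after the extension of scalars to $\tK$. We keep the
notation $Y$ and $\eta$ for the extended objects.

The inclusions of generators $\tK\otimes N_p\to\mathcal{A}^{p-1}$, $p\ge1$, form a
map of complexes. On the image of $\tK\otimes N_0$ in $\tK\otimes N_1$ this map is
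the functional $x$. Hence $\eta$ is represented, up to sign, by the cocycle
\[
c:\ Y\subseteq\tK\otimes N_2\subseteq\mathcal{A}^1.
\]
Since $\iota$ is a quasi-isomorphism of differential graded algebras, $\eta^j$ is
represented, up to sign, by the product $c^j:Y^{\otimes j}\to\mathcal{A}^j$.

Let $\pi:\mathcal{A}^j\to B_{\tK}\otimes\Lambda^jN_2$ be the projection along the
monomials involving some $N_p$ with $p\ge3$. The image of $\pi c^j$ is
$\Lambda^jY$, which is nonzero.

Suppose that $\eta^j=0$. By Lemma \ref{res}, we have $c^j=\delta\varphi$ for a
morphism $\varphi:Y^{\otimes j}\to\mathcal{A}^{j-1}$. The target is injective, so
$\varphi$ extends to a morphism
\[
\widetilde\varphi:\ \tK\otimes N_2^{\otimes j}\longrightarrow\mathcal{A}^{j-1}.
\]
By the first claim of Lemma \ref{inj}, $\widetilde\varphi$ maps $N_2^{\otimes j}$
into $\mathcal{B}^{j-1}$. By (\ref{minimal}), the map
$\pi\delta\widetilde\varphi$ then sends $N_2^{\otimes j}$ into
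$P_+B\otimes\Lambda^jN_2$.

The first of these representations is homogeneous of degree $j(d-2)$. All
summands of the second one have larger degree. Thus
$\pi\delta\widetilde\varphi$ vanishes on $N_2^{\otimes j}$. Being $\tK$-linear, it
is zero. This gives $\pi c^j=0$, a contradiction.
\hfill$\Box$

\begin{theorem} \label{main}
Let $K=K(\lambda,r)$. If $|\lambda|=2$, or if $\lambda$ has one row and $r=1$, then
$K$ is an injective object of $\Mod_K$. In all other cases $K$ has infinite
injective dimension.
\end{theorem}
\noindent{\bf Proof.}
The last assertion follows from Lemmas \ref{Y} and \ref{powers}.

Let $|\lambda|=2$. Then $B=\Sym(V\otimes F^{2r})$, and $x$ is the pullback of a
nondegenerate symmetric or alternating form on $F^{2r}$. By the first fundamental
theorem \cite{We}, $R$ is the algebra of invariants of $\mathrm{O}_{2r}$ or of
$\mathrm{Sp}_{2r}$. We apply Corollary \ref{retract}.

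Let $\lambda=(d)$, $d\ge3$, and $r=1$. Then $x$ is the product $\ell q$ of a generic
linear form and a generic form of degree $d-1$. By Lemma \ref{descent}, the
coefficients of $\ell/\ell(e_1)$ belong to $K$. Dividing $x$ by this form, we see
that the coefficients of $\ell(e_1)q$ also belong to $K$.

The multiplicative group acts on $B$ by $(\ell,q)\mapsto(t\ell,t^{-1}q)$. Its
invariants are generated by the products of a coefficient of $\ell$ and a
coefficient of $q$. So they contain $R$ and lie in $K$. Thus $K$ is the field of
fractions of this algebra of invariants, and Corollary \ref{retract} applies
again.
\hfill$\Box$

\medskip
Together with Corollary \ref{retract}, the theorem gives a birational
obstruction.

\begin{corollary}
Let $|\lambda|\ge3$, and suppose that $r\ge2$ or that $\lambda$ has at least two
rows. Then $K(\lambda,r)$ is not equivariantly isomorphic to the field of
fractions of any algebra $\Sym(U)^G$. Here $U$ is a polynomial representation of
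finite length without trivial summands, and $G$ is a reductive group acting on
$U$ and commuting with $\GL$.
\end{corollary}

The resolution also computes derived saturation. Let $S(M)$ denote the largest
polynomial subrepresentation of a polynomial $\tK$-module $M$. Then $S$ is the
right adjoint of localization at the generic point.

\begin{corollary}
Let $\lambda=(d)$, $d\ge3$, and $r=2$. Then $\mathrm{R}^jS(\tK)\ne0$ for every
$j\ge0$.
\end{corollary}
\noindent{\bf Proof.}
By Lemmas \ref{inj} and \ref{res}, we have
$\mathrm{R}^jS(\tK)=H^j(\mathcal{B})$. In the present case $N_3=0$, so the nonzero
space $\Lambda^jN_2$ consists of cocycles. By (\ref{minimal}), it contains no
nonzero coboundary.
\hfill$\Box$

\section{Alternating cubic forms with a linear factor.}

In this section $\lambda=(1,1,1)$, $r=1$ and $K=K(\lambda,1)$. Thus $x$ is an
alternating trilinear form on $V_K$ which vanishes on the hyperplane $V'$. We
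detect extension classes by restricting them to the stabilizer of $x$.

Let $\mathfrak{g}$ be the Lie algebra of all $K$-linear endomorphisms $\xi$ of
$V_K$ which annihilate $x$. For every polynomial representation $E$, it acts
$K$-linearly on $K\otimes E=E(V_K)$ in the usual way.

\begin{lemma} \label{stab}
This action preserves every polynomial submodule of $K\otimes E$. It defines an
exact tensor functor from $\Mod_K$ to the category of $\mathfrak{g}$-modules over
$K$.
\end{lemma}
\noindent{\bf Proof.}
The matrix units $\varepsilon_{ij}$ act on $E$, and they act on $K$ by
derivations. Hence they act on $K\otimes E$. Each element is annihilated by
$\varepsilon_{ij}$ for all $i$ when $j$ is large.

Let $N\subseteq K\otimes E$ be a submodule, and let $y\in N$. The expression
$(1+t\varepsilon_{ij})y$ is a rational function of $t$, regular at zero, with
values in a finite dimensional space over $K$. Its value lies in $N$ for all but
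finitely many $t\in F$. Therefore its derivative at zero, $\varepsilon_{ij}y$,
also lies in $N$.

Write $\xi e_j=\sum_i\xi_{ij}e_i$, and put
$D_\xi=\sum_{i,j}\xi_{ij}\varepsilon_{ij}$. This sum is finite on each element,
and $D_\xi$ preserves $N$. For $s\in\Lambda^3V$ we have
\[
D_\xi(x(s))=x(\xi s)=0.
\]
So the derivation $D_\xi$ is zero on $K$. It follows that $D_\xi$ coincides on
$K\otimes E$ with the usual $K$-linear action of $\xi$.

Thus $\mathfrak{g}$ acts on every quotient $(K\otimes E)/N$. Given a morphism of
two such quotients, the preimage of its graph is again a submodule. Hence
morphisms commute with $\mathfrak{g}$. In particular, the action does not depend
on the presentation. Exactness and compatibility with tensor products are
immediate.
\hfill$\Box$

\medskip
Fix $e\in V_K\setminus V'$, and put $b(v,w)=x(e,v,w)$ for $v,w\in V'$. Since $x$
is generic, the form $b$ is nondegenerate. The space $V'$ has countable
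dimension, so it has a symplectic basis $u_1,w_1,u_2,w_2,\dots$ with
$b(u_i,w_i)=1$.

An endomorphism of $V_K$ belongs to $\mathfrak{g}$ if its image lies in $V'$ and
its restriction to $V'$ annihilates $b$. Such an endomorphism acts by zero on
$Q$. In particular, $\mathfrak{g}$ contains the commuting operators $\xi_i$
defined by
\[
\xi_i(e)=u_i,\qquad\xi_i(V')=0.
\]
Let $\mathfrak{a}_j$ be the span of $\xi_1,\dots,\xi_j$ over $K$.

\begin{lemma} \label{summand}
Let $M$ be a nonzero finitely generated polynomial $K$-module. For every $j$, the
$\mathfrak{a}_j$-module $M$ has a nonzero direct summand of finite dimension over
$K$.
\end{lemma}
\noindent{\bf Proof.}
Let $\mathfrak{s}$ be the union of the finite dimensional symplectic Lie algebras
on the vectors $u_i,w_i$ with $i>j$. We extend its elements by zero on $e$ and on
the other basis vectors. Then $\mathfrak{s}\subseteq\mathfrak{g}$, and
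$\mathfrak{s}$ commutes with $\mathfrak{a}_j$.

The module $M$ is a quotient of a finite direct sum $\widetilde M$ of tensor
powers of $V_K$. Hence $M$ is the direct sum of its weight spaces $M_\nu$ for the
diagonal subalgebra of $\mathfrak{s}$. These spaces are $\mathfrak{a}_j$-stable.
The weights $\nu=(\nu_i)_{i>j}$ are finitely supported integer sequences, and
$\sum_i|\nu_i|$ is bounded. Choose a weight $\nu$ of $M$ for which this sum is
maximal. We prove that $M_\nu$ has finite dimension.

Let $I$ be the support of $\nu$. Let $\mathfrak{s}'\subseteq\mathfrak{s}$ be the
symplectic algebra on the indices $i>j$ outside $I$. By maximality, $\nu$ is the
only weight of $M$ whose restriction to $I$ equals that of $\nu$. So $M_\nu$ is
$\mathfrak{s}'$-stable, and $\mathfrak{s}'$ acts on it trivially.

Consider the sum of the weight spaces of $\widetilde M$ with this restriction to
$I$. It maps onto $M_\nu$. As an $\mathfrak{s}'$-module it is a finite direct sum
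of tensor powers of the standard module. The coinvariants of such a tensor power
have finite dimension. Indeed, their dual is the space of invariant multilinear
forms. By the first fundamental theorem for symplectic groups \cite{We}, the
restrictions of these forms to finite dimensional nondegenerate subspaces span
spaces of bounded dimension. Therefore $M_\nu$ has finite dimension.
\hfill$\Box$

\begin{theorem} \label{all}
Let $K=K((1,1,1),1)$, and let $M$ be a nonzero finitely generated polynomial
$K$-module. Put $Y=Q\otimes_KQ\otimes_KV'$. Then
\[
\Ext^j_K(Y^{\otimes j}\otimes_KM,\,M)\ne0\qquad\mbox{for every }j\ge1.
\]
In particular, $M$ has infinite injective dimension.
\end{theorem}
\noindent{\bf Proof.}
Consider the exact sequence
\[
0\to Q\otimes_K\Lambda^2V'\to Q\otimes_K\Lambda^2V_K\to Y\to0.
\]
Push it forward along the morphism $Q\otimes_K\Lambda^2V'\to K$ induced by $x$, and
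denote the resulting class by $\zeta\in\Ext^1_K(Y,K)$. We show that
$\zeta^j\otimes\mathrm{id}_M\ne0$.

By Lemma \ref{stab} we may restrict this class to the abelian Lie algebra
$\mathfrak{a}=\mathfrak{a}_j$, which acts trivially on $Y$. Let $\bar e$ be the
image of $e$ in $Q$, and put $y_i=\bar e\otimes\bar e\otimes w_i\in Y$. This vector
lifts to $\bar e\otimes(e\wedge w_i)$. The operator $\xi_h$ sends the lift to
$\bar e\otimes(u_h\wedge w_i)$, whose image in $K$ is $b(u_h,w_i)$.

Hence the pullback of $\zeta$ to the line $Ky_i$ is the element
$\chi_i\in H^1(\mathfrak{a},K)=\mathfrak{a}^*$ given by $\chi_i(\xi_h)=b(u_h,w_i)$.
The elements $\chi_1,\dots,\chi_j$ form a basis of $\mathfrak{a}^*$.

Let $M_0$ be a direct summand given by Lemma \ref{summand}. Pull back
$\zeta^j\otimes\mathrm{id}_M$ along the map
\[
M_0\to Y^{\otimes j}\otimes_KM,\qquad m\mapsto y_1\otimes\dots\otimes y_j\otimes m,
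\]
and push it forward along the projection $M\to M_0$. Up to sign, we obtain
\[
(\chi_1\wedge\dots\wedge\chi_j)\otimes\mathrm{id}_{M_0}\in
H^j(\mathfrak{a},\End M_0)=\Ext^j_{\mathfrak{a}}(M_0,M_0).
\]
The trace map sends this class to
\[
(\dim_KM_0)\,\chi_1\wedge\dots\wedge\chi_j\in
H^j(\mathfrak{a},K)=\Lambda^j\mathfrak{a}^*,
\]
which is nonzero in characteristic zero.
\hfill$\Box$

\medskip
In the injective cases of Theorem \ref{main}, the extension $K\subseteq L$ has
finite transcendence degree. In the remaining cases the syzygies make its
transcendence degree infinite. This leads us to the following statement, which we
have not proved.

\begin{conjecture} \label{conj}
Let $K$ be the field of fractions of a finitely generated $\GL$-domain, and
suppose that $K^{\GL}=F$. Every finitely generated polynomial $K$-module has
finite injective dimension if and only if $K$ embeds equivariantly, with finite
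transcendence degree, in the field of fractions of some algebra $\Sym(U)$, where
$U$ is a polynomial representation of finite length without trivial summands.
\end{conjecture}

\end{document}
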